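\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_q^*}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Difference sets from trinomials and semilinear maps]
{Difference sets from trinomials over binary fields and square roots of
semilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmadi and Shafaeiabr proved Ding's conjecture that the punctured value-sets of
eleven trinomials over $\FF_{2^m}$, $m$ odd, are difference sets with Singer
parameters. We give a short, self-contained proof. All eleven cases reduce to
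the family $x^{r-1}+x^{r^2+r}+x^{r^2-r^3}$, where $r=2^k$ and $\gcd(k,m)=1$.
The preimages of a point under such a trinomial correspond to the square roots
of a semilinear map of the plane, and the theorem then follows from linear
algebra and orthogonality of characters. No point counting on curves, computer
algebra or previously known difference set is needed.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-element subset $\mathcal D$ of a cyclic group $G$ of order $v$ is a
$(v,k,\lambda)$ \emph{cyclic difference set} if each $a\ne1$ in $G$ is a
quotient of two elements of $\mathcal D$ in exactly $\lambda$ ways. Those with
the \emph{Singer parameters} $(2^m-1,2^{m-1},2^{m-2})$ correspond to binary
sequences with ideal autocorrelation, and many of them arise from value-sets of
polynomials over $\FF_{2^m}$.

The subject of this paper is the following theorem. It was posed by Ding
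\cite[Conjecture 36]{Ding} and proved by Ahmadi and Shafaeiabr \cite{AS}.

\begin{theorem}\label{main}
Let $m\ge5$ be odd, and let $f$ be one of the following trinomials:
\begin{itemize}
\item[(a)] $f_1(x)=x^{2^m-17}+x^{(2^m+19)/3}+x$,
\item[(b)] $f_2(x)=x^{2^m-2^{m-4}-1}+x^{2^m-(2^{m-2}+4)/3}+x$,
\item[(c)] $f_3(x)=x^{2^m-3}+x^{2^{(m+3)/2}+2^{(m+1)/2}+4}+x$,
\item[(d)] $f_4(x)=x^{2^m-2^{(m-1)/2}-1}+x^{2^{m-1}-2^{(m-1)/2}}+x$,
\item[(e)] $f_5(x)=x^{2^m-2-(2^{m-1}-2^2)/3}+x^{2^m-2^2-(2^m-2^3)/3}+x$,
\item[(f)] $f_6(x)=x^{2^m-2^{(m+1)/2}+2^{(m-1)/2}}+x^{2^m-2^{(m+1)/2}-1}+x$,
\item[(g)] $f_7(x)=x^{2^m-3(2^{(m+1)/2}-1)}+x^{2^{(m+1)/2}+2^{(m-1)/2}-2}+x$,
\item[(h)] $f_8(x)=x^{2^m-2^{m-2}-1}+x^{2^{m-1}-2}+x$,
\item[(i)] $f_9(x)=x^{2^m-2^{(m+3)/2}-3}+x^{2^{(m+1)/2}+2}+x$,
\item[(j)] $f_{10}(x)=x^{2^m-3(2^{(m-1)/2}+1)}+x^{2^{m-1}-1}+x$,
\item[(k)] $f_{11}(x)=x^{2^m-5}+x^6+x$.
\end{itemize}
Then $D(f)^*=\{f(x):x\in\FF_{2^m}\}\setminus\{0\}$ is a difference set in
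$\FF_{2^m}^*$ with parameters $(2^m-1,2^{m-1},2^{m-2})$.
\end{theorem}

The proof in \cite{AS}, the only earlier one known to us, sorts the trinomials
into four classes and treats the classes in turn. Two of them are handled by
counting points on curves and comparing with the difference sets of Maschietti
\cite{Mas} and of Dillon and Dobbertin \cite{DD}; one step there is a
factorization in MAGMA. The other two rest on the results of Bluher \cite{Blu}
and of Helleseth and Kholosha \cite{HK} on $x^{2^k+1}+x+a$. Wang et al.\
\cite{W} recently combined \cite{AS} with a Fourier identity from \cite{DD} to
finish Ding's companion conjecture on codes.

We use none of these results. Three of the four classes turn out to be members
of one family, and the fourth reduces to it by a substitution. So
Theorem~\ref{main} is a consequence of the following statement.

\begin{theorem}\label{family}
Let $m\ge3$ be odd, let $r=2^k$ with $k\ge1$ and $\gcd(k,m)=1$, and let
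\[
g_r(x)=x^{r-1}+x^{r^2+r}+x^{r^2-r^3}.
\]
Then $\{g_r(x):x\in\FF_{2^m}^*\}$ is a difference set in $\FF_{2^m}^*$ with
parameters $(2^m-1,2^{m-1},2^{m-2})$.
\end{theorem}

The main new point is that $t$ is a value of $g_r$ exactly when a certain
semilinear map $A_t$ has a square root. This happens exactly when the fixed
space of $A_t$ has even dimension over $\ftwo$, and the Walsh transform of that
parity can be computed directly.

Several ingredients are due to others. The monomial substitutions of
Section~\ref{equiv} and the relation in Lemma~\ref{invol} come from \cite{AS},
and the permutation behind that relation goes back to Dobbertin \cite{Dob,DD}.
Proving the difference set property by matching a Walsh transform with that of
$\Tr(x^3)$ is the method of Dillon \cite{Dil} and of Dillon and Dobbertin
\cite{DD}, in whose work quadratic forms and Dickson polynomials also appear.
Theorem~\ref{walsh} is their identity, proved here directly for the value-set of
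$g_r$; the case $r=4$ is deduced from \cite{DD} in \cite{W}. For the use of
semilinear companion maps to count roots of linearized polynomials, see McGuire
and Sheekey \cite{MS}.

Section~\ref{prelim} contains three elementary lemmas. Section~\ref{equiv}
reduces Theorem~\ref{main} to Theorem~\ref{family}, which is proved in
Section~\ref{proof}. Section~\ref{codes} records two by-products, and
Section~\ref{remarks} has some closing comments.

\subsection{Conventions and Notations}
\begin{itemize}
\item The integer $m\ge3$ is odd, $q=2^m$ and $\sigma=2^{(m+1)/2}$, so that
$\sigma^2\equiv2\pmod{q-1}$.

\item We fix $r=2^k$ with $k\ge1$ and $\gcd(k,m)=1$, and put $\rho=r^2$. The
formula $\gcd(2^a-1,2^b-1)=2^{\gcd(a,b)}-1$ shows that $\rho-1$ and all the
numbers $2^j+1$ are prime to $q-1$, and that $\gcd(\rho-1,q^2-1)=3$.

\item Negative and fractional exponents of elements of $\fqs$ are read modulo
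$q-1$. When $e$ is prime to $q-1$, the permutation $x\mapsto x^e$ of $\fqs$ is
extended by $0\mapsto0$.

\item For $f:\fqs\to\fq$, we write $D(f)^*$ for the set of nonzero values of
$f$. This agrees with Theorem~\ref{main}, because $f_i(0)=0$. For
$\mathcal D\subset\fqs$ we put $\mathcal D^e=\{x^e:x\in\mathcal D\}$.

\item $\Tr$ is the absolute trace of $\fq$, and $\psi(x)=(-1)^{\Tr(x)}$. The
Walsh transform of $\phi:\fq\to\mathbb Z$ is
$\widehat\phi(b)=\sum_t\phi(t)\psi(bt)$. Sums with no stated range are over
$\fq$. We put $\kappa(t)=\psi(t^3)$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Difference sets}
The following criterion is the argument of \cite{Dil,DD} mentioned above.

\begin{lemma}\label{criterion}
Let $\mathcal D\subset\fqs$, and let $\eps$ be $1$ on $\mathcal D$ and $-1$ on
$\fq\setminus\mathcal D$. Suppose that $e$ is prime to $q-1$ and
$\widehat\eps(b)=-\widehat\kappa(b^e)$ for all $b\in\fq$. Then $\mathcal D$ is
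a $(q-1,q/2,q/4)$ difference set.
\end{lemma}

\begin{proof}
Cubing permutes $\fq$, so $\sum_t\eps(t)=-\widehat\kappa(0)=0$ and
$|\mathcal D|=q/2$. For $a\ne0,1$, Parseval's identity, used twice, gives
\[
\sum_t\eps(t)\eps(at)=\frac1q\sum_b\widehat\eps(ab)\widehat\eps(b)
=\frac1q\sum_b\widehat\kappa(a^eb)\widehat\kappa(b)
=\sum_t\psi\big((1+a^{3e})t^3\big)=0.
\]
Hence the number of $t$ with $t,at\in\mathcal D$ is
$\frac14\sum_t(1+\eps(t))(1+\eps(at))=q/4$.
\end{proof}

\subsection{Symmetric bilinear forms}

\begin{lemma}\label{forms}
Let $B$ be a symmetric bilinear form on an $n$-dimensional $\ftwo$-space $W$,
with radical of dimension $d$. Then
\[
\sum_{x,y\in W}(-1)^{B(x,y)}=2^{n+d},\qquad
\sum_{x,y\in W}(-1)^{B(x,x)+B(x,y)+B(y,y)}=(-2)^{n+d}.
\]
\end{lemma}

\begin{proof}
The first formula follows by summing over $x$ first. If $B$ is alternating,
then the two sums coincide and the rank $n-d$ is even, so the second formula
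holds. Otherwise choose $v$ with $B(v,v)=1$. Then $W=\ftwo v\oplus v^\perp$,
and the second sum is the product of the corresponding sums for the two
summands. The line $\ftwo v$ contributes $-2$, and induction on $n$ applies to
$v^\perp$.
\end{proof}

\subsection{Semilinear maps of the plane}
Let $s$ be a power of $2$. An \emph{$s$-map} is a permutation of the space of
columns $\fq\times\fq$ of the form $S(v)=Mv^{(s)}$, where $M\in\SL_2(\fq)$ and
the superscript raises every entry to the power $s$. It satisfies
$\det(Sv,Sw)=\det(v,w)^s$. Its $j$-th power is an $s^j$-map, and in particular
$S^m$ is linear and lies in $\SL_2(\fq)$.

A matrix $M\in\SL_2(\fq)$ of trace zero satisfies $M^2=I$. One of nonzero trace
has distinct eigenvalues in $\FF_{q^2}$, and so satisfies $M^{q^2-1}=I$.
Therefore every $s$-map $S$ satisfies
\begin{equation}\label{order}
S^{2N}=I,\qquad\text{where $N=m(q^2-1)$ is odd.}
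\end{equation}

\begin{lemma}\label{squares}
Let $A$ be a $\rho$-map.
\begin{itemize}
\item[(i)] If $A^N=I$, then $A$ is the square of an $r$-map, and $A$ fixes
exactly one or four vectors.
\item[(ii)] If $A^N\ne I$, then $A$ is not the square of an $r$-map, and $A$
fixes exactly two vectors.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $A^{(N+1)/2}$ has square $A$. It is an $r^{N+1}$-map, hence an
$r$-map because $m\mid N$. Suppose that $A$ fixes some $v\ne0$. Choose $w_0$
with $\det(v,w_0)=1$, and put $w=\sum_{i=0}^{N-1}A^iw_0$. Then $Aw=w$. Also
$\det(v,w)=1$, since $N$ is odd and $\det(v,A^iw_0)=\det(A^iv,A^iw_0)=1$ for
each $i$. Thus $v,w$ is a basis, and $A(xv+yw)=x^\rho v+y^\rho w$. The fixed
vectors are the four with $x,y\in\ftwo$.

(ii) By \eqref{order}, $A$ is not the square of an $r$-map, and $J=A^N$ is a
linear involution. As $J+I\ne0$ and $(J+I)^2=0$, the fixed vectors of $J$ form
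a line $\fq v$. This line contains all fixed vectors of $A$. Since $A$ commutes
with $J$, we have $Av=cv$ for some $c\ne0$. Now $xv$ is fixed by $A$ if and
only if $cx^\rho=x$. This equation has exactly two solutions, because $\rho-1$
is prime to $q-1$.
\end{proof}

\section{The reduction of the trinomials to one family}\label{equiv}

The values $r=2,4,\sigma$ are admissible for every odd $m$, and on $\fqs$ they
give
\[
g_2=x+x^6+x^{-4},\qquad g_4=x^3+x^{20}+x^{-48},\qquad
g_\sigma=x^{\sigma-1}+x^{\sigma+2}+x^{2-2\sigma}.
\]
We also need $h=x+x^{\sigma+2}+x^{-2\sigma-2}$.

\begin{lemma}\label{table}
Each $f_i$ has the same punctured value-set as one of $g_2$, $g_4$, $g_\sigma$
and $h$.
\end{lemma}

\begin{proof}
Write $f_i=x^\alpha+x^\beta+x$. The table lists $\alpha$ and $\beta$ modulo
$q-1$, an exponent $j$, and the function $f_i(x^j)$. Each row is checked using
only $2^m\equiv1$ and $\sigma^2\equiv2$.
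\[
\begin{array}{c|cc|c|c}
i&\alpha&\beta&j&f_i(x^j)\\ \hline
5&1/6&-2/3&6&g_2\\
8&-1/4&-3/2&-4&g_2\\
11&-4&6&1&g_2\\ \hline
1&-16&20/3&3&g_4\\
2&-1/16&-5/12&-48&g_4\\ \hline
3&-2&3\sigma+4&\sigma-1&g_\sigma\\
7&4-3\sigma&3\sigma/2-2&\sigma+2&g_\sigma\\
10&-3\sigma/2-2&-1/2&2-2\sigma&g_\sigma\\ \hline
4&-\sigma/2&(1-\sigma)/2&-2\sigma-2&h\\
6&1-\sigma/2&-\sigma&\sigma+2&h\\
9&-2\sigma-2&\sigma+2&1&h
\end{array}
\]
Every $j$ is prime to $q-1$, since $(\sigma-1)(\sigma+1)\equiv1$ and
$\sigma+2\equiv\sigma(\sigma+1)$.
\end{proof}

\begin{lemma}\label{invol}
There is a permutation $\pi$ of $\fqs$ with
$h(\pi(x))^{\sigma+1}=g_\sigma(x)^3$. In particular,
$(D(h)^*)^{\sigma+1}=(D(g_\sigma)^*)^3$.
\end{lemma}

\begin{proof}
Put $\ell(w)=w^\sigma+w+1$. This has trace $1$, so it never vanishes on $\fq$.
We have $h(x)=x^{-2\sigma-2}\ell(x^{2\sigma+3})$ and
$g_\sigma(x)=x^{\sigma+2}\ell(x^{-3})$, where $2\sigma+3\equiv(\sigma+1)^2$ is
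prime to $q-1$. Hence
\[
h(x)^{\sigma+1}=\frac{\ell(u)^{\sigma+1}}{u^2}\ \text{ for }u=x^{2\sigma+3},
\qquad
g_\sigma(x)^3=\frac{\ell(w)^3}{w^{\sigma+2}}\ \text{ for }w=x^{-3}.
\]
It suffices to find a permutation $w\mapsto u$ of $\fqs$ that makes the two
fractions equal. Write $\ell=\ell(w)$, and take
$u=Q(w)=\ell^\sigma/w^{\sigma+1}$. From $\ell^\sigma=\ell+w^2+w$ we get
\[
\ell^{\sigma+1}=\ell^2+w^{\sigma+2}+w^{\sigma+1}+w^3+w
=\ell^2+w\ell^\sigma+w^{\sigma+2}.
\]
Dividing by $w^{\sigma+2}$ gives
$\ell^{\sigma+1}/w^{\sigma+2}=u^\sigma+u+1=\ell(u)$. Therefore
\[
Q(u)=\frac{\ell^{\sigma+2}}{w^{2\sigma+2}}\cdot
\frac{w^{2\sigma+3}}{\ell^{\sigma+2}}=w,\qquad
\frac{\ell(u)^{\sigma+1}}{u^2}=\frac{\ell^{2\sigma+3}}{w^{3\sigma+4}}\cdot
\frac{w^{2\sigma+2}}{\ell^{2\sigma}}=\frac{\ell^3}{w^{\sigma+2}}.
\]
So $Q$ is an involution of $\fqs$ with the required property.
\end{proof}

\section{The proof of the main result}\label{proof}

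We first describe the value-set of $g_r$ and then compute its Walsh transform.
For $t\in\fq$, let $d(t)$ be the dimension over $\ftwo$ of the kernel of
\[
L_t:\fq\to\fq,\qquad L_t(y)=y^\rho+ty+y^{1/\rho}.
\]

\subsection{The value-set of $g_r$}

\begin{theorem}\label{values}
We have $d(t)\in\{0,2\}$ if $t\in D(g_r)^*$, and $d(t)=1$ for all other
$t\in\fq$.
\end{theorem}

\begin{proof}
Let $A_t(x,y)=(tx^\rho+y^\rho,\,x^\rho)$ be the $\rho$-map with matrix
$C=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$. Its fixed
vectors are the $(y^{1/\rho},y)$ with $L_t(y)=0$, so there are $2^{d(t)}$ of
them.

The $r$-map with matrix
$M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has square $A_t$
if and only if $M^{(r)}=M^{-1}C$, that is,
\begin{equation}\label{root}
\begin{pmatrix}a^r&b^r\\c^r&d^r\end{pmatrix}
=\begin{pmatrix}dt+b&d\\ct+a&c\end{pmatrix}.
\end{equation}
The right-hand columns agree when $d=b^r$ and $c=b^{r^2}$. Together with
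$ad+bc=1$, this says that for a unique $x\in\fqs$
\[
b=x^{-1},\qquad d=x^{-r},\qquad c=x^{-r^2},\qquad a=x^r+x^{r-r^2-1}.
\]
For such $M$, the lower left entries in \eqref{root} agree if and only if
\[
t=c^{r-1}+a/c=x^{r^2-r^3}+x^{r^2+r}+x^{r-1}=g_r(x).
\]
The upper left entries then agree automatically, because both matrices have
determinant $1$ and $c\ne0$. We have shown that
\begin{equation}\label{count}
|\{x\in\fqs:g_r(x)=t\}|=|\{\text{$r$-maps }S:S^2=A_t\}|.
\end{equation}
By Lemma~\ref{squares}, $d(t)\in\{0,2\}$ if $t$ is a value of $g_r$, and
$d(t)=1$ otherwise. Finally, $0$ is not a value, since $\ker L_0=\ftwo$.
\end{proof}

\subsection{The Walsh transform of the value-set}
Let $\eps$ be $1$ on $D(g_r)^*$ and $-1$ on the rest of $\fq$. By
Theorem~\ref{values},
\begin{equation}\label{sign}
\eps(t)=1-\tfrac12\big(2^{d(t)}-(-2)^{d(t)}\big).
\end{equation}

\begin{theorem}\label{walsh}
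For every $b\in\fq$ we have
$\widehat\eps(b)=-\widehat\kappa\big(b^{(\rho+1)/3}\big)$.
\end{theorem}

\begin{proof}
Put $P(x,y)=x^\rho y+xy^\rho$. The symmetric form
$\Tr(xL_t(y))=\Tr(P(x,y)+txy)$ has radical $\ker L_t$. As $m$ is odd,
Lemma~\ref{forms} gives
\begin{align*}
q\,2^{d(t)}&=\sum_{x,y}\psi\big(P(x,y)+txy\big),\\
-q\,(-2)^{d(t)}&=\sum_{x,y}\psi\big(P(x,y)+t(x^2+xy+y^2)\big).
\end{align*}
Write $\FF_{q^2}=\fq(\omega)$ with $\omega^2+\omega=1$. For $x,y\in\fq$ let
$z=x+\omega y$ and $\bar z=z^q=x+\omega^2y$. Then $z\bar z=x^2+xy+y^2$. Since
$\rho$ is a power of $4$, the map $P$ is $\FF_4$-bilinear and alternating on
$\FF_{q^2}$, so $P(z,\bar z)=(\omega+\omega^2)P(x,y)=P(x,y)$. Now add the two
formulas, multiply by $\psi(bt)$ and sum over $t$. In view of \eqref{sign}, the
result is
\begin{equation}\label{two}
2\sum_t(1-\eps(t))\psi(bt)
=\sum_{\substack{x,y\in\fq\\xy=b}}\psi(P(x,y))
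+\sum_{\substack{z\in\FF_{q^2}\\z\bar z=b}}\psi(P(z,\bar z)).
\end{equation}
For $b=0$ the right side is $(2q-1)+1$, so $\widehat\eps(0)=0=-\widehat\kappa(0)$.

Let $b=a^2$ with $a\in\fqs$, and let $U_-$ and $U_+$ be the subgroups of
$\FF_{q^2}^*$ of orders $q-1$ and $q+1$. The pairs $(x,y)$ and $(z,\bar z)$ in
\eqref{two} are the pairs $(au,a/u)$, with $u\in U_-$ and $u\in U_+$
respectively. Hence
\[
-2\,\widehat\eps(b)=\Big(\sum_{u\in U_-}+\sum_{u\in U_+}\Big)
\psi\big(a^{\rho+1}(u^{\rho-1}+u^{1-\rho})\big).
\]
Because $\gcd(\rho-1,q^2-1)=3$, the maps $u\mapsto u^{\rho-1}$ and
$u\mapsto u^3$ have the same kernel on each of the cyclic groups $U_\pm$. So
they take the same values equally often, and we may replace
$u^{\rho-1}+u^{1-\rho}$ by
\[
u^3+u^{-3}=s^3+s,\qquad\text{where } s=u+u^{-1}\in\fq.
\]
Each $s\in\fq$ occurs exactly twice. Indeed, for $s\ne0$ the two roots of
$X^2+sX+1$ are distinct and lie in exactly one of the two groups, while $s=0$
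comes from $u=1$ in each group. Choosing $\lambda\in\fqs$ with
$\lambda^3=a^{\rho+1}$ and putting $y=\lambda s$, we obtain
\[
-\widehat\eps(b)=\sum_s\psi\big(\lambda^3(s^3+s)\big)
=\sum_y\psi(y^3+\lambda^2y)=\widehat\kappa(\lambda^2).
\]
As $\lambda^2=b^{(\rho+1)/3}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{family}]
Both $\rho+1$ and $3$ are prime to $q-1$, and $g_r$ does not vanish on $\fqs$.
So Theorem~\ref{family} follows from Theorem~\ref{walsh} and
Lemma~\ref{criterion}. In particular, $D(g_2)^*$, $D(g_4)^*$ and
$D(g_\sigma)^*$ are $(q-1,q/2,q/4)$ difference sets. By Lemma~\ref{invol},
$D(h)^*$ is the image of $D(g_\sigma)^*$ under the automorphism
$x\mapsto x^{3/(\sigma+1)}$ of $\fqs$, so it is one too. Lemma~\ref{table} now
gives Theorem~\ref{main}.
\end{proof}

\section{Preimages and tri-weight codes}\label{codes}

This section is not needed for Theorem~\ref{main}. It shows that two further
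known properties of the trinomials come out of the same argument. The first is
due to \cite{AS} for the $f_i$.

\begin{cor}\label{preimages}
If $f$ is one of the $f_i$ or $g_r$, then each element of $D(f)^*$ has one or
four preimages.
\end{cor}

\begin{proof}
The substitutions of Section~\ref{equiv} are bijective, so by \eqref{count} it
is enough to count the $r$-maps $S$ with $S^2=A$, where $A$ is a $\rho$-map
with $A^N=I$. Any such $S$ commutes with $A$.

If $A$ fixes four vectors, then $S$ permutes them. In the basis $v,w$ from
Lemma~\ref{squares}(i), the possible matrices of $S$ are therefore the four
$M\in\SL_2(\ftwo)$ with $M^2=I$. If $A$ fixes only $0$, then $S^N=I$, for
otherwise the argument of Lemma~\ref{squares}(ii) with $J=S^N$ would produce a
nonzero fixed vector of $A$. Hence $S=A^{(N+1)/2}$ is unique.
\end{proof}

The second is the weight distribution predicted in \cite[Conjecture 37]{Ding},
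proved in \cite{AS} for $f_3,\dots,f_{11}$ and in \cite{W} for $f_1,f_2$. Here
we use Gold's theorem \cite{Gold}: if $m$ is odd and $\gcd(j,m)=1$, then
$\sum_t\psi(t^{2^j+1}+bt)$ equals $\pm2^{(m+1)/2}$ for
$2^{m-2}\pm2^{(m-3)/2}$ values of $b$, with matching signs, and equals $0$ for
the other $2^{m-1}$ values, which include $b=0$.

\begin{cor}
Let $f$ be as in Corollary~\ref{preimages}. Among the words
$(\Tr(bt))_{t\in D(f)^*}$ with $b\in\fqs$, there are $2^{m-1}-1$ of weight
$2^{m-2}$, and $2^{m-2}\pm2^{(m-3)/2}$ of weight $2^{m-2}\pm2^{(m-3)/2}$, with
matching signs.
\end{cor}

\begin{proof}
If $\eps$ is $1$ on $D(f)^*$ and $-1$ elsewhere, the word indexed by $b\ne0$
has weight $(q-\widehat\eps(b))/4$. For $f=g_r$, apply Theorem~\ref{walsh} and
Gold's theorem with $j=1$. For $r=\sigma$ we have $(\rho+1)/3\equiv1$, so
Theorem~\ref{walsh} says that $D(g_\sigma)^*=\{t:\Tr(t^3)=1\}$. Then
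$D(h)^*=\{t:\Tr(t^{\sigma+1})=1\}$ by Lemma~\ref{invol}, and Gold's theorem
with $j=(m+1)/2$ settles $f=h$. Lemma~\ref{table} covers the $f_i$.
\end{proof}

\section{Concluding Remarks}\label{remarks}

The numbers of preimages have a simple meaning. In $\SL_2(\ftwo)\cong S_3$, an
element of order $1$, $2$ or $3$ has respectively $4$, $0$ or $1$ square roots,
and fixes respectively $4$, $2$ or $1$ vectors. Lemma~\ref{squares} and
Corollary~\ref{preimages} say that $\rho$-maps behave in the same way. This is
what Shintani's correspondence \cite{Shi} between twisted conjugacy classes
over $\fq$ and conjugacy classes over $\ftwo$ leads one to expect. That
correspondence suggested the proof, but is not used in it.

Theorem~\ref{family} supplies a trinomial for every $k$ prime to $m$, whereas
Ding's list involves only $k=1$, $2$ and $(m+1)/2$. We do not claim that the
resulting difference sets are new: comparing Theorem~\ref{walsh} with the
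Fourier identity of \cite{DD} identifies them, up to a power map and
complementation, with Dillon--Dobbertin sets.

\end{document}
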